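\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb, cite}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{structure*}{Structure Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\zero}{\mathbf 0}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}
\title[Extremally Disconnected Groups without Rapid Ultrafilters]
{Extremally Disconnected Groups\\ without Rapid Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved consistent with ZFC that there are no rapid ultrafilters, so that all countable
extremally disconnected topological groups are discrete, and yet there is a nondiscrete
extremally disconnected group of cardinality $\aleph_1$. The group is hereditarily Lindel\"of,
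and its open subgroups form a base at zero.
\end{abstract}

\maketitle

\section{Preliminaries}

In 1967 Arhangel'skii~\cite{Arh} asked whether a nondiscrete extremally disconnected topological
group can be constructed in ZFC. Examples are known under additional assumptions
\cite{Sirota, Louveau, Mal75, Mal79}. In the opposite direction, Sipacheva~\cite{Sip} obtained a
rapid ultrafilter from any countable extremally disconnected Boolean group in which some
intersection of open subgroups has empty interior. Reznichenko and Sipacheva~\cite{RS} then
obtained one from an arbitrary countable nondiscrete extremally disconnected group. Since rapid
ultrafilters consistently do not exist~\cite{Miller80}, this settled the countable case.

These results suggest two ways of treating the general case: to extract a rapid ultrafilter from
an uncountable group, or to extract a countable group from it. Measurable cardinals must be
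excluded here, because each of them carries a nondiscrete extremally disconnected
group~\cite{SipMeas}. Below the first measurable cardinal, Sipacheva~\cite{SipLin} reduced the
problem for groups with linear topology to groups admitting a continuous monomorphism to
$\Z_2^\omega$. Malykhin~\cite{Mal79} had constructed a consistent example in which all countable
sets are closed and discrete, but, as observed in \cite[Section~4]{RS}, the examples known at that
time all came from models with Ramsey ultrafilters.

We prove that neither extraction is possible. In the Miller model, which has no rapid
ultrafilters, there is a nondiscrete extremally disconnected group of cardinality $\aleph_1$ with
linear topology and a continuous monomorphism to $\Z_2^\omega$. No large cardinals are used. This
does not decide Arhangel'skii's problem. It shows that the existence of nondiscrete extremally
disconnected groups of cardinality at most $\aleph_1$ is a strictly weaker statement than the
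existence of countable ones, and that the theorems of \cite{Sip} and \cite{RS} cannot be extended
even to the first uncountable cardinal.

The group is built in the ground model and survives the iteration. The construction is modeled on
Jensen's generic fusion of perfect trees~\cite{Jensen}. The iteration arguments follow the
patterns used to preserve $P$-points \cite{Miller84, BS87} and Souslin trees~\cite{Miyamoto}. The
main difficulty is the successor step. It requires a Ramsey theorem for arbitrary colorings of
Boolean groups (Lemma~\ref{cubes}), which we deduce from the structure theory of minimal flows.

A space is \emph{extremally disconnected} if all its open sets have open closures. This property
passes to open subspaces and to dense subspaces. Topological groups are Hausdorff throughout. A
group topology is \emph{linear} if the open subgroups form a base at the identity. A group is
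\emph{Boolean} if $x+x=\zero$ for all its elements $x$. A map between Boolean groups is
\emph{affine} if it is the sum of a homomorphism and a constant. A \emph{coloring} is a map to
$\{0,1\}$. A free ultrafilter on $\omega$ is \emph{rapid} if the increasing enumerations of its
elements form a dominating family. All $Q$-points, and hence all Ramsey ultrafilters, are rapid.

We write $C$ for the compact group $\Z_2^\omega$ and set
$$
U_k=\{x\in C: x(i)=0\text{ for all }i<k\}.
$$
For a subgroup $K\subset C$, let $K^\times=K\setminus\{\zero\}$ and
$K[k,l)=(K\cap U_k)\setminus U_l$. By a \emph{continuous coloring} we always mean a continuous map
$C^\times\to\{0,1\}$.

Let $\Gamma$ be a countable Boolean group. A \emph{minimal flow} is a nonempty compact metrizable
space $Y$ on which $\Gamma$ acts by homeomorphisms with all orbits dense. An \emph{exact
$n$-cube} in $Y$ is a map $\Z_2^n\to Y$ of the form $v\mapsto t(v)y$, where $y\in Y$ and
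$t\colon\Z_2^n\to\Gamma$ is affine. An \emph{$n$-cube} is a limit of exact $n$-cubes. Cubes remain
cubes after precomposition with an affine map $\Z_2^m\to\Z_2^n$ and after pointwise multiplication
by an affine map $\Z_2^n\to\Gamma$. A factor map takes the set of $n$-cubes onto the set of
$n$-cubes of the factor. We write $y\sim_s y'$ if the map on $\Z_2^{s+1}$ equal to $y'$ at one
point and to $y$ at all other points is a cube. The relation $\sim_0$ is all of $Y\times Y$, and
the relations $\sim_s$ decrease with $s$. The flow has \emph{order at most $s$} if $\sim_s$ is
equality. A map from $\Z_2^n=\{0,1\}^n$ to an Abelian group has \emph{degree at most $s$} if its
alternating sum over every $(s+1)$-dimensional face is zero.

\begin{structure*}
Let $Y$ be a minimal flow, and let $s\ge1$.
\begin{enumerate}
\item[(i)] The relation $\sim_s$ is a closed invariant equivalence relation, and the flow
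$Y/{\sim_s}$ has order at most $s$.
\item[(ii)] If $Y$ has order at most $s$, then some compact Abelian group $Z$ acts continuously
and freely on $Y$ with the following properties. Its orbits are the $\sim_{s-1}$-classes. For any
$n$-cube $\mathbf y$ and any $f\colon\Z_2^n\to Z$, the map
$f\mathbf y\colon v\mapsto f(v)\mathbf y(v)$ is a cube if and only if $f$ has degree at most $s$.
\end{enumerate}
\end{structure*}

Part (i) is due to Shao and Ye~\cite{SY}; see also \cite[Theorems 3.8 and 7.5]{GGY}. Glasner,
Gutman, and Ye \cite[Section~7]{GGY} showed that a minimal flow of order at most $s$ is a compact
ergodic nilspace. Part (ii) is the weak structure theorem of Antol\'\i n Camarena and Szegedy for
such nilspaces; see \cite{ACS}, \cite[Theorem~5.4]{GMV}, and \cite[Section~7.4]{GGY}.

In forcing, smaller conditions are stronger. \emph{Miller forcing}~\cite{Miller84} consists of the
nonempty trees $T\subset\omega^{<\omega}$ in which every node has either one or infinitely many
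immediate successors and extends to a node of the second kind. The shortest node of the second
kind is the \emph{stem}. A \emph{scheme} is a family of Miller trees $T_\sigma$,
$\sigma\in\omega^{<\omega}$, such that the trees $T_{\sigma^\frown i}$, $i\in\omega$, are contained
in $T_\sigma$ and their stems extend pairwise distinct immediate successors of the stem of
$T_\sigma$. The initial segments of all these stems form a Miller tree $S\le T_\varnothing$, the
\emph{fusion} of the scheme. For each $n$, the set $\{T_\sigma:|\sigma|=n\}$ is predense below $S$.

We denote by $\PP_\alpha$, $\alpha\le\omega_2$, the countable support iteration of Miller forcing
over a ground model $V$ and by $g_\alpha$ its generic filter. For $\beta\le\alpha$, we set
$\PP_\alpha/g_\beta=\{p\in\PP_\alpha:p\rest\beta\in g_\beta\}$. We use the basic theory of proper
forcing \cite{Abraham, Jech}. In particular, no reals are added at limit stages of uncountable
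cofinality, and the following fact holds (see the proof of \cite[Lemma~31.17]{Jech}).
\begin{enumerate}
\item[$(\ast)$] Let $N$ be a countable elementary submodel of a large $\mathcal H(\theta)$
containing the iteration and a limit ordinal $\alpha$, and let $\alpha_0<\alpha_1<\dots$ be cofinal
in $N\cap\alpha$. Suppose that $q_n\in\PP_{\alpha_n}$ are $N$-generic, $q_{n+1}\rest\alpha_n=q_n$,
and $\dot p_n$ are $\PP_{\alpha_n}$-names such that
$q_n\Vdash\dot p_n\in N\cap\PP_\alpha/\dot g_{\alpha_n}$ and
$q_{n+1}\Vdash\dot p_{n+1}\le\dot p_n$. Then $\bigcup_nq_n$, regarded as a condition in
$\PP_\alpha$, forces all $\dot p_n$ into $\dot g_\alpha$.
\end{enumerate}

\section{Statements}

Our aim is to prove the following theorem.

\begin{theorem*}
Suppose that $\diamondsuit$ holds in $V$. Then $V[g_{\omega_2}]$ contains no rapid ultrafilters and
contains a nondiscrete extremally disconnected Boolean topological group $G$ such that
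\begin{enumerate}
\item[(a)] $G$ has linear topology and admits a continuous monomorphism to $\Z_2^\omega$;
\item[(b)] the cardinality and the weight of $G$ are equal to $\aleph_1$;
\item[(c)] a subset of $G$ is nowhere dense if and only if it is countable.
\end{enumerate}
\end{theorem*}

A separable group has a countable dense subgroup. Therefore, the theorem and
\cite[Corollary~4.6]{RS} give the following corollary.

\begin{corollary}
It is consistent with ZFC that there is a nondiscrete extremally disconnected group of cardinality
$\aleph_1$, while all separable extremally disconnected groups are discrete and there are no rapid
ultrafilters, $Q$-points, or Ramsey ultrafilters.
\end{corollary}

The proof of the theorem rests on five lemmas, and we need some terminology to state them. Let $G$
be a subgroup of $C$, and let $\F$ be a family of infinite closed subgroups of $C$. We call the
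pair $(G,\F)$ \emph{admissible} if
\begin{itemize}
\item $G\cap K$ is dense in $K$ for every $K\in\F$;
\item $\F$ contains all the $U_k$, and $K\cap L\in\F$ and $K+E\in\F$ whenever $K,L\in\F$ and $E$ is
a finite subgroup of $G$.
\end{itemize}
We always give $G$ the group topology with base $\{G\cap K:K\in\F\}$ at zero. It is linear,
nondiscrete, and at least as fine as the topology induced from $C$.

We order the set $\Q=\omega\times\F$ by letting $(l',M')\le(l,M)$ if
$$
l'\ge l,\qquad M'\subset M,\qquad M'+U_l=M+U_l.
$$
A group $K$ \emph{meets} a set $D\subset\Q$ if $K\subset M$ for some $(l,M)\in D$. By a
\emph{submodel} we mean a countable elementary submodel $N$ of $\mathcal H(\theta)$ containing
$(G,\F)$, where $\theta$ is a large regular cardinal. We say that $K\in\F$ is \emph{generic over}
$N$ if $K$ meets $D\cap N$ for every dense $D\subset\Q$ belonging to $N$, and
$G\subset(G\cap N)+K$. We consider two properties of an admissible pair.
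\begin{enumerate}
\item[(I)] Every continuous coloring is constant on $K^\times$ for some $K\in\F$.
\item[(II)] For all sufficiently large regular $\theta$, every element of $\mathcal H(\theta)$
belongs to a submodel over which some $K\in\F$ is generic.
\end{enumerate}

\begin{lemma}
\label{construction}
Under $\diamondsuit$, there is an admissible pair $(G,\F)$ with $|G|,|\F|\le\aleph_1$ satisfying
\textup{(I)} and \textup{(II)}.
\end{lemma}

\begin{lemma}
\label{ed}
Let $(G,\F)$ be an admissible pair satisfying \textup{(I)} and \textup{(II)}. Then
\begin{enumerate}
\item[(a)] any coloring of $G$ which is locally constant on a dense open set is constant on
$G\cap L^\times$ for some $L\in\F$;
\item[(b)] $G$ is extremally disconnected;
\item[(c)] every nowhere dense subset of $G$ is countable and closed.
\end{enumerate}
\end{lemma}

The next lemma says that, for any coloring of a Boolean group with linear topology, there is one
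open set in which monochromatic cubes of all dimensions are dense. It is proved in ZFC, and no
regularity of the coloring is assumed.

\begin{lemma}
\label{cubes}
Let $\varphi$ be a coloring of a Boolean group $G$ with linear topology. Then every nonempty open
subset of $G$ contains a coset $W$ of an open subgroup for which there is a color $\varepsilon$
with the following property. For every $n\in\omega$, every affine map $f\colon\Z_2^n\to W$, and
every open subgroup $H$, there is an affine map $h\colon\Z_2^n\to H$ such that
$$
\varphi(f(v)+h(v))=\varepsilon\quad\text{for all }v\in\Z_2^n.
$$
\end{lemma}

This allows us to strengthen (I) from single colorings to sequences of colorings, which is what
the addition of a Miller real requires.

\begin{lemma}
\label{sequences}
Let $(G,\F)$ be an admissible pair satisfying \textup{(I)} and \textup{(II)}, and let $c_m$,
$m\in\omega$, be continuous colorings. Then there are $L\in\F$ and a color $\varepsilon$ such that,
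for every $l$, infinitely many of the $c_m$ are identically equal to $\varepsilon$ on $L[0,l)$.
\end{lemma}

In a forcing extension, we keep the set $G$ and replace each $K\in\F$ by its closure in the new
$C$. This preserves inclusions, finite intersections, and finite sums. Thus, the pair remains
admissible, and the poset $\Q$ and the sets $G\cap K$ do not change.

\begin{lemma}
\label{preservation}
An admissible pair satisfying \textup{(I)} and \textup{(II)} in $V$ satisfies them in $V[g_\alpha]$
for every $\alpha\le\omega_2$.
\end{lemma}

Our group also shows that countability cannot be replaced by the hereditary Lindel\"of property in
the results of \cite{Sip, RS}, including those on nonclosed discrete sets.

\begin{corollary}
The nonexistence of rapid ultrafilters is consistent with the existence of a nondiscrete extremally
disconnected group which is hereditarily Lindel\"of and Baire and in which all discrete subsets are
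closed.
\end{corollary}

\begin{proof}
Consider the group $G$ constructed in the proof of the theorem. Its meager sets are countable and
hence nowhere dense, so $G$ is Baire. Since $G$ has no isolated points, its discrete subsets are
nowhere dense. By Lemma~\ref{ed}(c), they are closed and countable. In particular, disjoint
families of nonempty open sets are countable. Hence any family of open sets has a countable
subfamily covering its union up to a nowhere dense, and therefore countable, set.
\end{proof}

\section{Proofs}

We shall repeatedly extend elements of $\Q$ in the following way. Let $(l,M)\in\Q$. Since $G\cap M$
is dense in $M$, we have $M=E\oplus(M\cap U_l)$ for a finite subgroup $E$ of $G$. Take any
homomorphism $h\colon E\to G\cap M\cap U_l$ and any $L\in\F$ contained in $M\cap U_l$, and set
\begin{equation}
\label{move}
M'=\{v+h(v):v\in E\}+L.
\end{equation}
Then $(l,M')\le(l,M)$ and $M'\cap U_l=L$.

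In particular, for any sequence $(L_l)_{l\in\omega}$ in $\F$ and any $n$, the pairs $(l,M)$ with
$l\ge n$ and $M\cap U_l\subset L_l$ are dense in $\Q$. Therefore, if this sequence belongs to a
submodel $N$ and $K$ is generic over $N$, then
\begin{equation}
\label{gap}
K\cap U_l\subset L_l\quad\text{for infinitely many }l.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{construction}]
Using CH, list all continuous colorings as $c_\alpha$, $\alpha<\omega_1$, and all pairs $(l,M)$,
where $l\in\omega$ and $M$ is a closed subgroup of $C$, as $d_\xi$, $\xi<\omega_1$, without
repetitions. Fix a $\diamondsuit$-sequence of sets $A_\delta\subset\delta\times\delta$, and let
$$
D_{\delta,\eta}=\{d_\xi:(\eta,\xi)\in A_\delta\}\quad\text{for }\eta<\delta<\omega_1.
$$

We recursively choose infinite closed subgroups $K_\alpha\subset C$, $\alpha<\omega_1$, and
countable dense subgroups $B_\alpha\subset K_\alpha$, starting with $K_0=C$. Let
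$G_\alpha=\sum_{\beta<\alpha}B_\beta$, and let $\F_\alpha$ consist of all groups
$E+(K_\beta\cap U_k)$, where $\beta<\alpha$, $k\in\omega$, and $E$ is a finite subgroup of
$G_\alpha$. For $\beta<\alpha$, we require that
\begin{equation}
\label{tower}
K_\alpha\cap U_k\subset K_\beta\text{ for some }k,\qquad K_\alpha\subset G_\alpha+K_\beta.
\end{equation}

If \eqref{tower} holds at all stages below $\alpha\ge1$, then $(G_\alpha,\F_\alpha)$ is admissible.
Only closure under intersections needs checking. Let $M=E+(K_\beta\cap U_k)$ and
$M'=E'+(K_\gamma\cap U_{k'})$, where $\beta\le\gamma<\alpha$. For large $j$, the group
$K_\gamma\cap U_j$ lies in $M\cap M'$. It has finitely many cosets in $M'$, and each of them
contains a point of $G_\alpha$. Hence $M\cap M'\in\F_\alpha$.

Given $K_\alpha$, choose $j_0<j_1<\dots$ and $x_n\in K_\alpha[j_n,j_{n+1})$ so that $c_\alpha$ is
constant on each set $x_n+U_{j_{n+1}}$. Let $K_{\alpha+1}$ be the closed subgroup generated by
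infinitely many $x_n$ of the same color. Every nonzero element of $K_{\alpha+1}$ lies in
$x_n+U_{j_{n+1}}$ for one of these $x_n$. Thus, $c_\alpha$ is constant on $K_{\alpha+1}^\times$.
Condition \eqref{tower} holds because $K_{\alpha+1}\subset K_\alpha$.

Let $\delta$ be a limit ordinal, and let $\Q_\delta=\omega\times\F_\delta$. Choose a decreasing
sequence $(l_n,M_n)$ in $\Q_\delta$ such that the index of $M_n\cap U_{l_n}$ in $M_n$ tends to
infinity and the sequence has a term in each of the following countably many dense sets:
\begin{itemize}
\item $\{(l,M)\in\Q_\delta:M\cap U_l\subset K_\beta\}$, for $\beta<\delta$;
\item those $D_{\delta,\eta}$, $\eta<\delta$, which are dense subsets of $\Q_\delta$.
\end{itemize}
Set $K_\delta=\bigcap_nM_n$. By compactness, $K_\delta+U_{l_n}=M_n+U_{l_n}$ for all $n$, so
$K_\delta$ is infinite. The dense sets of the first kind ensure \eqref{tower}.

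Let $G=G_{\omega_1}$ and $\F=\F_{\omega_1}$. This pair is admissible and satisfies (I). Induction
on $\alpha\ge\delta$ using \eqref{tower} gives $B_\alpha\subset G_\delta+K_\delta$. Hence
$G\subset G_\delta+K_\delta$ for every $\delta$.

To verify (II), take a continuous increasing chain of submodels $N_\delta$, $\delta<\omega_1$,
containing a prescribed element and all the sequences used above. List the dense subsets of $\Q$
belonging to $\bigcup_\delta N_\delta$ as $D_\eta$, $\eta<\omega_1$, and let
$A=\{(\eta,\xi):d_\xi\in D_\eta\}$. For a club of limit ordinals $\delta$, we have
$N_\delta\cap\omega_1=\delta$, and the dense subsets of $\Q$ in $N_\delta$ are exactly the $D_\eta$
with $\eta<\delta$. Choose such a $\delta$ with $A\cap(\delta\times\delta)=A_\delta$. Then
$G\cap N_\delta=G_\delta$, $\Q\cap N_\delta=\Q_\delta$, and $D_\eta\cap N_\delta=D_{\delta,\eta}$
for $\eta<\delta$. The last set is dense in $\Q_\delta$ by elementarity, so $K_\delta$ meets it.
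Thus, $K_\delta$ is generic over $N_\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ed}]
Let $\mathcal O$ be a family of open subsets of $G$ with dense union. Denote by $D_n(\mathcal O)$
the set of all $(l,M)\in\Q$ such that $l\ge n$ and, for every $x\in G\cap M[0,l)$, the set
$G\cap M\cap(x+U_l)$ lies in a member of $\mathcal O$.

We claim that $D_n(\mathcal O)$ is dense. Take $(l,M)\in\Q$; we may increase $l$ so that $l\ge n$.
Write $M=E\oplus(M\cap U_l)$ as above, and let $v\in E^\times$. There are $u\in G\cap M\cap U_l$ and
$L\in\F$, $L\subset M\cap U_l$, such that $v+u+(G\cap L)$ lies in a member of $\mathcal O$. Applying
\eqref{move} with a homomorphism $h$ for which $h(v)=u$, we satisfy the requirement for the coset
$v+U_l$. It remains satisfied when $M$ decreases. Treating the finitely many other cosets in turn,
we reach an element of $D_n(\mathcal O)$.

(a) Let $\varphi$ be the given coloring, and let $\mathcal O$ consist of the open sets on which it
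is constant. By (II), some $K\in\F$ meets all $D_n(\mathcal O)$. Thus, for each $k$, there is an
$l>k$ such that the color of $x\in G\cap K[k,k+1)$ depends only on $x+U_l$. Extend this coloring to
$C[k,k+1)$ so that it is constant on the cosets of $U_l$. Doing this for all $k$, we obtain a
continuous coloring which agrees with $\varphi$ on $G\cap K^\times$. By (I), it is constant on
$M^\times$ for some $M\in\F$. Take $L=K\cap M$.

(b) Let $O\subset G$ be open, and let $\zero\in\overline O$. The characteristic function of $O$ is
locally constant on the dense open set $O\cup(G\setminus\overline O)$. By (a), some set
$G\cap L^\times$ is contained in $O$ or disjoint from $O$. The second case is impossible, because
$O\cap L$ is a nonempty open set and $\zero$ is not isolated. Hence $G\cap L\subset\overline O$. By
homogeneity, the closure of every open set is open.

(c) Let $O\subset G$ be dense and open. Take a submodel $N\ni O$ and a group $K\in\F$ generic over
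$N$. For every $a\in G\cap N$, the group $K$ meets all $D_n(\{a+O\})$, whence
$a+(G\cap K^\times)\subset O$. Since $G=(G\cap N)+(G\cap K)$, the set $G\setminus O$ lies in $N$ and
is countable. The case $a=\zero$ shows that $\zero$ is not a limit point of $G\setminus O$. By
homogeneity, nowhere dense sets have no limit points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cubes}]
Suppose that the assertion fails for some nonempty open set. After a translation, we may assume
that this set contains an open subgroup $H_0$.

We define finite subgroups $F_j\subset H_j$ and open subgroups $H_{j+1}\subset H_j$ recursively.
For every $a\in F_0+\dots+F_{j-1}$ and every color $\varepsilon$, the coset $a+H_j$ fails to have
the required property. Choose an affine map $f_{a,\varepsilon}$ into $a+H_j$ and an open subgroup
$H_{a,\varepsilon}$ witnessing this. Let $F_j$ be generated by the values of all the maps
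$a+f_{a,\varepsilon}$, and let $H_{j+1}$ be the intersection of $H_j$ with all the
$H_{a,\varepsilon}$. Then
\begin{equation}
\label{bad}
\begin{aligned}
&\text{if $a\in F_0+\dots+F_{j-1}$ and $h\colon F_j\to H_{j+1}$ is affine,}\\
&\text{then $v\mapsto\varphi(a+v+h(v))$ is not constant on $F_j$.}
\end{aligned}
\end{equation}
Indeed, if it had constant value $\varepsilon$, then $h\circ(a+f_{a,\varepsilon})$ would contradict
the choice of $f_{a,\varepsilon}$ and $H_{a,\varepsilon}$.

Form the external direct sums and products
$$
\Gamma_j=\bigoplus_{i\ge j}F_i,\qquad \Pi_j=\prod_{i\ge j}F_i,\qquad
\Gamma=\Gamma_0,\qquad \Pi=\Pi_0.
$$
Let $\chi$ be the composition of the summation map $\Gamma\to G$ with $\varphi$. We shall find
$j\in\omega$, $b\in\Gamma$, and a homomorphism $t\colon F_j\to\Gamma$ such that
\begin{equation}
\label{goal}
t(v)\in v+\Gamma_{j+1}\text{ for all }v\in F_j,\quad
\text{and }\chi(b+t(v))\text{ is constant.}
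\end{equation}
This contradicts \eqref{bad}: replace $v$ by $v+b_j$, where $b_j$ is the $j$th coordinate of $b$,
and note that summation maps $\Gamma_{j+1}$ into $H_{j+1}$.

The group $\Gamma$ acts on $\{0,1\}^\Gamma$ by shifts and on $\Pi$ by translations. Let $X$ be a
minimal subflow of the orbit closure of $(\chi,\zero)$ in $\{0,1\}^\Gamma\times\Pi$. The projection
$\rho\colon X\to\Pi$ is a factor map, and the cubes in $\Pi$ are precisely the affine maps. Choose
$\varepsilon$ for which the clopen set
$$
A=\{(\psi,z)\in X:\psi(\zero)=\varepsilon\}
$$
is nonempty.

Given a factor map $Y\to Y'$ and nonempty open sets $B\subset Y$ and $B'\subset Y'$, we say that
$B$ \emph{covers} $B'$ if, for every $n$, every $n$-cube with values in $B'$ is a limit of images
of $n$-cubes with values in $B$. This relation is transitive under composition of factor maps. In
three steps, we show that $A$ covers a nonempty open subset of $\Pi$. The first step is related to
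the theorem of Cai and Shao~\cite{CS} on characteristic factors along cubes.

\smallskip
\emph{Step 1. For some $d\ge1$, the set $A$ covers a nonempty open subset of $X/{\sim_d}$.}

Let $\pi_d\colon X\to X/{\sim_d}$ be the quotient maps, and let $\sim_\infty$ be the intersection of
the relations $\sim_d$. The image of $A$ in $X/{\sim_\infty}$ is closed, and by minimality the whole
space is a union of finitely many of its translates. Hence this image has nonempty interior. Since
$X/{\sim_\infty}$ is the inverse limit of the spaces $X/{\sim_d}$, there are $d\ge1$ and a nonempty
open set $B\subset X/{\sim_d}$ such that every point of $\pi_d^{-1}(B)$ is $\sim_\infty$-equivalent
to a point of $A$.

Take an $n$-cube with values in $B$ and open neighborhoods $B_v\subset B$, $v\in\Z_2^n$, of its
values. There is an exact cube $\mathbf x$ in $X$ with $\pi_d(\mathbf x(v))\in B_v$ for all $v$. We
move its values into $A$ one at a time. Suppose that $\mathbf x(v)\in A$ for all $v$ in a set $I$,
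and let $w\notin I$. Write $\mathbf x(v)=t(v)x$, where $t$ is affine and $t(w)=\zero$. Choose
$y\in A$ with $y\sim_\infty x$. The map equal to $y$ at $w$ and to $x$ elsewhere is a cube.
Multiplying it by $t$, we obtain a cube which is equal to $y$ at $w$ and agrees with $\mathbf x$
elsewhere. Its values on $I\cup\{w\}$ lie in $A$, and it has the same $\pi_d$-image as $\mathbf x$.
A sufficiently close exact cube still has its values on $I\cup\{w\}$ in $A$ and projects into
$\prod_vB_v$. After finitely many repetitions, all values lie in $A$. Thus, $A$ covers $B$.

\smallskip
For the remaining steps, let $Y$ be a minimal flow of order at most $s$, and let $Z$ be the group
given by the structure theorem. We note that $Z$ is Boolean. Indeed, take $z\in Z$ and $y\in Y$.
The map $f(v)=v_1\cdots v_s\,z$ on $\Z_2^s$ has degree at most $s$, so $v\mapsto f(v)y$ is a cube.
Its composition with
$$
(v_1,\dots,v_{s+1})\mapsto(v_1+v_{s+1},v_2,\dots,v_s)
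$$
is a cube as well. The corresponding map $\Z_2^{s+1}\to Z$ equals $z$ at two vertices of the same
parity and vanishes elsewhere. Its alternating sum must be zero, so $2z=0$. By Pontryagin duality,
$Z$ is a power of $\Z_2$, and hence its open subgroups form a base at zero.

\smallskip
\emph{Step 2. If $s\ge2$, then every nonempty open set $B\subset Y$ covers a nonempty open subset
of $Y/{\sim_{s-1}}$.}

Fix $y_0\in B$. Choose an open subgroup $Z'\subset Z$ and an open neighborhood $O$ of $y_0$ with
$Z'O\subset B$. We can shrink $O$ so that
\begin{equation}
\label{local}
\begin{aligned}
&\text{for any maps $\mathbf y\colon\Z_2^{s+1}\to O$ and $f\colon\Z_2^{s+1}\to Z$ such that}\\
&\text{$f\mathbf y$ is a cube, the alternating sum of $f$ belongs to $Z'$.}
\end{aligned}
\end{equation}
Otherwise, compactness would give a cube $v\mapsto f(v)y_0$ for which the alternating sum of $f$
lies outside $Z'$, whereas this sum must be zero.

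The image $B'$ of $O$ in the orbit space $Y/Z=Y/{\sim_{s-1}}$ is open. Take an $n$-cube with values
in $B'$ and lift it to a cube $\mathbf x$ in $Y$. Write $\mathbf x(v)=f(v)\mathbf y(v)$ with
$f(v)\in Z$ and $\mathbf y(v)\in O$. Applying \eqref{local} to the $(s+1)$-dimensional faces, we see
that the induced map $\bar f\colon\Z_2^n\to Z/Z'$ has degree at most $s$. As $Z$ is Boolean, the
quotient map $Z\to Z/Z'$ has a homomorphic section. Composing $\bar f$ with it, we obtain a map
$f'\colon\Z_2^n\to Z$ of degree at most $s$ such that $f+f'$ takes values in $Z'$. Then
$f'\mathbf x$ is a cube with the same image as $\mathbf x$, and its values lie in $Z'O\subset B$.
Thus, $B$ covers $B'$.

\smallskip
\emph{Step 3. If $s=1$ and $\rho'\colon Y\to\Pi$ is a factor map, then every nonempty open set
$B\subset Y$ covers a nonempty open subset of $\Pi$.}

Fix $y_0\in B$. Now $Z$ acts transitively, and the cubes in $Y$ are the maps $v\mapsto f(v)y_0$ with
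$f$ affine. Since $\rho'$ takes $2$-cubes to $2$-cubes, the continuous surjection
$$
\lambda\colon Z\to\Pi,\qquad\lambda(z)=\rho'(zy_0)+\rho'(y_0),
$$
is a homomorphism. Choose an open subgroup $Z'$ with $Z'y_0\subset B$. The subgroup $\lambda(Z')$ is
closed and has finite index, so it is open. Every affine map $\Z_2^n\to\lambda(Z')$ lifts to an
affine map into $Z'$. Hence $B$ covers $\rho'(y_0)+\lambda(Z')$.

\smallskip
The relations $\sim_s$, $s\ge1$, are trivial on $\Pi$. Therefore, a factor map from any minimal flow
$Y$ onto $\Pi$ factors through each $Y/{\sim_s}$, $s\ge1$. Applying Step~1, then Step~2 for
$s=d,\dots,2$, and then Step~3, we find that $A$ covers a coset $z+\Pi_j$ for some $j$.

Identify $F_j$ with $\Z_2^n$. The map $v\mapsto z+v$ on $F_j$ is a cube in this coset. Hence there
is a cube with values in $A$ whose $\rho$-image agrees with it modulo $\Pi_{j+1}$. Both conditions
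are open, so we may take an exact cube $v\mapsto t(v)x$, where $t$ is a homomorphism. We have
$\rho(x)+t(v)\in z+v+\Pi_{j+1}$ for all $v$. Comparison with $v=\zero$ gives
$t(v)\in v+\Gamma_{j+1}$. If $\psi$ is the first coordinate of $x$, then $\psi(t(v))=\varepsilon$
for all $v\in F_j$. Since $\psi$ is a limit of shifts of $\chi$, some $b\in\Gamma$ satisfies
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sequences}]
Set $c_m(\zero)=0$. Let $\Phi$ be the set of all colorings $\varphi$ of $G$ with the following
property: for every finite subgroup $E\subset G$, every open subgroup $H\subset G$, and every $n$,
there are $m\ge n$ and a homomorphism $h\colon E\to H$ such that
$$
\varphi(v)=c_m(v+h(v))\quad\text{for all }v\in E.
$$
This set is closed in $\{0,1\}^G$. It is nonempty, since it contains every cluster point of the
sequence $(c_m\rest G)$. We first find an element of $\Phi$ to which Lemma~\ref{ed}(a) applies.

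For colorings $\psi$ and $\varphi$ of $G$, write $\psi\preceq\varphi$ if, for all $E$ and $H$ as
above, there is a homomorphism $h\colon E\to H$ with $\psi(v)=\varphi(v+h(v))$ on $E$. Call a set of
colorings \emph{stable} if it is nonempty, closed, and contains $\psi$ whenever it contains some
$\varphi\succeq\psi$. The set $\Phi$ is stable, because a composition of two maps of the form
$v\mapsto v+h(v)$, with $h$ a homomorphism into $H$, has the same form. By compactness and Zorn's
lemma, $\Phi$ has a minimal stable subset $\Phi_0$. Fix $\varphi\in\Phi_0$.

Let $O\subset G^\times$ be a nonempty open set, and take $W\subset O$ and $\varepsilon$ given by
Lemma~\ref{cubes} for $\varphi$. We claim that $\varphi$ is constant on $W$. For $E$ and $H$ as
above, let $\Psi(E,H)$ consist of the colorings $\psi$ which are equal to $\varepsilon$ on $E\cap W$
and satisfy $\psi(v)=\varphi(v+h(v))$ on $E$ for some homomorphism $h\colon E\to H$.

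Each $\Psi(E,H)$ is nonempty. This is clear if $E\cap W=\varnothing$. Otherwise, $E\cap W$ is a
coset of a subgroup of $E$, and Lemma~\ref{cubes} gives an affine map $h\colon E\cap W\to H$ with
$\varphi(v+h(v))=\varepsilon$. Since $\zero\notin E\cap W$, this map extends to a homomorphism
$E\to H$, as required.

The closed sets $\Psi(E,H)$ decrease as $E$ increases and $H$ decreases, so they have a common
element $\psi$. We have $\psi\preceq\varphi$, whence $\psi\in\Phi_0$, and $\psi$ is equal to
$\varepsilon$ on $W$. As $W$ is a coset of an open subgroup, it follows that the elements of
$\Phi_0$ equal to $\varepsilon$ on $W$ form a stable set. By minimality, this set is $\Phi_0$, and
the claim follows.

Thus, $\varphi$ is locally constant on a dense open set. By Lemma~\ref{ed}(a), it has a constant
value, which we again denote by $\varepsilon$, on $G\cap L_0^\times$ for some $L_0\in\F$. Let $D_n$
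be the set of all $(l,M)\in\Q$ such that $l\ge n$ and some $c_m$ with $m\ge n$ is equal to
$\varepsilon$ on $(M\cap L_0)[0,l)$.

Let us show that $D_n$ is dense. We may start with a pair $(l,M)$ for which $l\ge n$ and
$M\cap U_l\subset L_0$. Write $M=E\oplus(M\cap U_l)$ with $E\subset G$. Since $\varphi\in\Phi$, there
are $m\ge n$ and a homomorphism $h\colon E\to G\cap M\cap U_l$ such that $c_m(v+h(v))=\varepsilon$
for all $v\in E\cap L_0^\times$. By continuity, there is a $j\ge l$ such that $c_m$ is equal to
$\varepsilon$ on $v+h(v)+U_j$ for all these $v$. Set
$$
M'=\{v+h(v):v\in E\}+(M\cap U_j).
$$
An element $v+h(v)+u$ of $M'$ belongs to $L_0\setminus U_l$ exactly when $v\in E\cap L_0^\times$.
Hence $(l,M')\in D_n$, and $(l,M')\le(l,M)$ by \eqref{move}.

By (II), some $K\in\F$ meets all the $D_n$. For $L=K\cap L_0$ and every $n$, some $c_m$ with
$m\ge n$ is equal to $\varepsilon$ on $L[0,n)$. This proves the lemma.
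\end{proof}

\begin{proof}[Proof of Lemma~\ref{preservation}]
We deal with (II) first. The inclusion $G\subset(G\cap N)+K$ persists when $N$ is enlarged, so only
the dense sets need attention.

\begin{claim}
\label{cl1}
If $K$ is generic over $N$ and $T\in N$ is a Miller tree, then some $N$-generic $S\le T$ forces
that $K$ is generic over $N[\dot g]$.
\end{claim}

List the dense open subsets of Miller forcing belonging to $N$ as $\Delta_n$, $n\in\omega$, and the
names in $N$ for dense subsets of $\Q$ as $\dot D_n$, $n\in\omega$. For any Miller tree $T'\in N$,
the set
$$
\{d\in\Q:\text{some }T''\le T'\text{ in }\Delta_n\text{ forces }d\in\dot D_n\}
$$
is dense and belongs to $N$. By the genericity of $K$ and elementarity, $T'$ has an extension in
$\Delta_n\cap N$ forcing that $K$ meets $\dot D_n\cap N$. We can therefore build a scheme of trees
$T_\sigma\in N$ with $T_\varnothing=T$ such that every $T_\sigma$ with $|\sigma|=n+1$ belongs to
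$\Delta_n$ and forces this statement. Its fusion is the required $S$.

\begin{claim}
\label{cl2}
Let $N$ be a submodel containing the iteration and ordinals $\beta\le\alpha\le\omega_2$, and let
$\dot p$ be a $\PP_\beta$-name. Suppose that an $N$-generic $q\in\PP_\beta$ forces that $K$ is
generic over $N[\dot g_\beta]$ and $\dot p\in N\cap\PP_\alpha/\dot g_\beta$. Then there is an
$N$-generic $q'\in\PP_\alpha$ with $q'\rest\beta=q$ which forces that $K$ is generic over
$N[\dot g_\alpha]$ and $\dot p\in\dot g_\alpha$.
\end{claim}

We use induction on $\alpha$ and may assume that $\beta<\alpha$. If $\alpha=\gamma+1$, apply the
induction hypothesis to $\dot p\rest\gamma$ and then Claim~\ref{cl1} in $V[g_\gamma]$.

If $\alpha$ is a limit, choose $\beta=\alpha_0<\alpha_1<\dots$ cofinal in $N\cap\alpha$. List the
dense open subsets $\Delta_n$ of $\PP_\alpha$ and the $\PP_\alpha$-names $\dot D_n$ for dense
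subsets of $\Q$ that belong to $N$. Starting with $q_0=q$ and $\dot p_0=\dot p$, we construct $q_n$
and $\dot p_n$ as in $(\ast)$ so that $q_n$ forces $K$ to be generic over $N[\dot g_{\alpha_n}]$. In
$V[g_{\alpha_n}]$, where $q_n\in g_{\alpha_n}$, the set
$$
\{d\in\Q:\text{some }p'\le p_n\text{ in }\Delta_n\cap\PP_\alpha/g_{\alpha_n}
\text{ forces }d\in\dot D_n\}
$$
is dense and belongs to $N[g_{\alpha_n}]$. Since $N[g_{\alpha_n}]\cap V=N$, there is a
$p_{n+1}\le p_n$ in $N\cap\Delta_n\cap\PP_\alpha/g_{\alpha_n}$ which forces that $K$ meets
$\dot D_n\cap N$. Let $\dot p_{n+1}$ be a $\PP_{\alpha_n}$-name for it. The induction hypothesis,
applied to $q_n$ and $\dot p_{n+1}\rest\alpha_{n+1}$, gives $q_{n+1}$. By $(\ast)$, the condition
$q'=\bigcup_nq_n$ proves the claim.

Taking $\beta=0$ and submodels containing a prescribed condition and a prescribed name, we see that
(II) holds in every $V[g_\alpha]$.

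We turn to (I). The restriction of a continuous coloring to the compact set $C[0,l)$ depends on
finitely many coordinates and so is coded by a finite object. Given a name $\dot c$ for a continuous
coloring and a condition $p$, choose a decreasing sequence below $p$ whose $l$th term decides
$\dot c$ on $C[0,l)$. These decisions define a continuous coloring, which we call an
\emph{interpretation of $\dot c$ below $p$}.

\begin{claim}
\label{cl3}
If \textup{(I)} and \textup{(II)} hold, then Miller forcing preserves \textup{(I)}.
\end{claim}

Fix a name $\dot c$ for a continuous coloring. Call a tree $T$ \emph{$(\varepsilon,L)$-good}, where
$L\in\F$, if, for every $l$, there are infinitely many immediate successors $u$ of the stem of $T$
such that some $T'\le T$ with stem extending $u$ forces $\dot c=\varepsilon$ on $L[0,l)$. Call $T$
\emph{$\varepsilon$-good} if this holds for some $L$.

Every tree is $0$-good or $1$-good. To see this, restrict the tree to each immediate successor of
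its stem, interpret $\dot c$ below each restriction, and apply Lemma~\ref{sequences} to the
resulting sequence of colorings. Consequently, below any given tree there is, for some
$\varepsilon$, an $\varepsilon$-good tree $T$ below which the $\varepsilon$-good trees are dense.
Take a submodel $N$ containing $T$ and $\dot c$ and a group $K\in\F$ generic over $N$.

We build a scheme of trees $T_\sigma\in N$, together with $L_\sigma\in\F\cap N$ and numbers
$k_\sigma\ge|\sigma|$, so that
\begin{itemize}
\item $T_\sigma$ is $(\varepsilon,L_\sigma)$-good and $K\cap U_{k_\sigma}\subset L_\sigma$;
\item $T_\sigma$ forces $\dot c=\varepsilon$ on $K[k_\varnothing,k_\sigma)$.
\end{itemize}
Let $T_\varnothing=T$, choose $L_\varnothing\in N$ witnessing that $T$ is $\varepsilon$-good, and
obtain $k_\varnothing$ from \eqref{gap} applied to the constant sequence $L_\varnothing$.

Suppose that $T_\sigma$ and the $T_{\sigma^\frown j}$, $j<i$, have been defined. Only finitely many
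immediate successors of the stem of $T_\sigma$ have been used. For each $l$, choose
$T^l\le T_\sigma$ whose stem extends an unused successor and which forces $\dot c=\varepsilon$ on
$L_\sigma[0,l)$. Strengthening $T^l$, we may assume that it is $(\varepsilon,L^l)$-good for some
$L^l\in\F$. By elementarity, the sequence $(T^l,L^l)_{l\in\omega}$ can be chosen in $N$. By
\eqref{gap}, there is an $l>k_\sigma$ with $K\cap U_l\subset L^l$. Set
$$
T_{\sigma^\frown i}=T^l,\qquad L_{\sigma^\frown i}=L^l,\qquad k_{\sigma^\frown i}=l.
$$
The requirements hold because $K[k_\sigma,l)\subset L_\sigma[0,l)$. The fusion of the scheme forces
$\dot c=\varepsilon$ on $(K\cap U_{k_\varnothing})^\times$, which proves the claim.

\begin{claim}
\label{cl4}
If $\alpha$ is a limit ordinal of countable cofinality and $\PP_\beta$ forces \textup{(I)} for all
$\beta<\alpha$, then $\PP_\alpha$ forces \textup{(I)}.
\end{claim}

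Fix $0=\alpha_0<\alpha_1<\dots$ cofinal in $\alpha$ and a $\PP_\alpha$-name $\dot c$ for a continuous
coloring. Call $p\in\PP_\alpha$ \emph{$(n,\varepsilon,L)$-good} if $p\rest\alpha_n$ forces that
\begin{equation}
\label{good}
\begin{aligned}
&\text{for every $l$, there is a $p'\le p$ in $\PP_\alpha/\dot g_{\alpha_n}$}\\
&\text{which forces (over $V$) that $\dot c=\varepsilon$ on $L[0,l)$.}
\end{aligned}
\end{equation}
Let $R_n^\varepsilon$ be the set of conditions that are $(n,\varepsilon,L)$-good for some $L\in\F$.
We have $R_{n+1}^\varepsilon\subset R_n^\varepsilon$, because
$\PP_\alpha/g_{\alpha_{n+1}}\subset\PP_\alpha/g_{\alpha_n}$.

The set $R_n^0\cup R_n^1$ is dense. Indeed, take $p\in\PP_\alpha$. In an extension $V[g_{\alpha_n}]$
with $p\rest\alpha_n\in g_{\alpha_n}$, interpret $\dot c$ below $p$ using conditions from
$\PP_\alpha/g_{\alpha_n}$, and apply (I) to this interpretation. We see that some
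$r\le p\rest\alpha_n$ forces \eqref{good} for particular $\varepsilon$ and $L$. Replacing
$p\rest\alpha_n$ by $r$ gives an $(n,\varepsilon,L)$-good condition, since the initial part of each
witness $p'$ can be strengthened within $g_{\alpha_n}$ to extend $r$.

It follows that any given condition has an extension $p_0$ below which, for a single $\varepsilon$,
all the sets $R_n^\varepsilon$ are dense. Indeed, either all $R_n^0$ are dense below the given
condition, or it has an extension with no element of some $R_m^0$ below it. Below such an
extension, $R_n^1$ is dense for all $n\ge m$ and hence for all $n$. We may also assume that $p_0$ is
$(0,\varepsilon,L_0)$-good for some $L_0$.

Take a submodel $N$ containing all these objects and a group $K\in\F$ generic over $N$. By
\eqref{gap}, there is a $k_0$ with $K\cap U_{k_0}\subset L_0$. We construct $q_n$ and $\dot p_n$ as
in $(\ast)$, together with $\PP_{\alpha_n}$-names $\dot L_n$ and $\dot k_n$, so that $q_n$ forces
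the following:
\begin{itemize}
\item $K$ is generic over $N[\dot g_{\alpha_n}]$;
\item $\dot L_n\in\F\cap N$, $\dot k_n\ge n$, and $K\cap U_{\dot k_n}\subset\dot L_n$;
\item $\dot p_n$ is $(n,\varepsilon,\dot L_n)$-good and forces $\dot c=\varepsilon$ on
$K[k_0,\dot k_n)$.
\end{itemize}
For $n=0$, take the trivial condition $q_0$.

Given $q_n$, work in $V[g_{\alpha_n}]$ with $q_n\in g_{\alpha_n}$. By \eqref{good} and the density of
$R_{n+1}^\varepsilon$ below $p_0$, for each $l$ there is a $p^l\le p_n$ in $\PP_\alpha/g_{\alpha_n}$
which forces $\dot c=\varepsilon$ on $L_n[0,l)$ and is $(n+1,\varepsilon,L^l)$-good for some
$L^l\in\F$. Choose the sequence $(p^l,L^l)_{l\in\omega}$ in $N[g_{\alpha_n}]$. Its terms belong to
$N$, because $q_n$ is $N$-generic. By \eqref{gap}, there is an $l>k_n$ with $K\cap U_l\subset L^l$.
Set $p_{n+1}=p^l$, $L_{n+1}=L^l$, and $k_{n+1}=l$. Since $K[k_n,l)\subset L_n[0,l)$, the condition
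$p_{n+1}$ forces $\dot c=\varepsilon$ on $K[k_0,k_{n+1})$. Take $\PP_{\alpha_n}$-names for these
objects, and obtain $q_{n+1}$ by applying Claim~\ref{cl2} to $q_n$ and
$\dot p_{n+1}\rest\alpha_{n+1}$.

By $(\ast)$, the condition $\bigcup_nq_n$ forces all the $\dot p_n$, including $p_0$, into the
generic filter. Hence it forces $\dot c=\varepsilon$ on $(K\cap U_{k_0})^\times$. This proves the
claim.

Now (I) follows by induction on $\alpha$. Claim~\ref{cl3}, applied in the intermediate models,
handles successor stages, and Claim~\ref{cl4} handles limits of countable cofinality. At a limit of
uncountable cofinality, every continuous coloring is coded by a real from an earlier stage.
\end{proof}

\begin{proof}[Proof of the theorem]
The absence of rapid ultrafilters in $V[g_{\omega_2}]$ is known; we recall the reason. In this model
$\mathfrak d=\aleph_2$, some free ultrafilter is generated by $\aleph_1$ sets, and any two free
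ultrafilters on $\omega$ have a common finite-to-one image~\cite{BS89}. Thus, every free ultrafilter
has a finite-to-one image generated by $\aleph_1$ sets. But finite-to-one images of rapid
ultrafilters are rapid, and a rapid ultrafilter needs at least $\mathfrak d$ generators.

Take the pair $(G,\F)\in V$ given by Lemma~\ref{construction}, and work in $V[g_{\omega_2}]$. By
Lemmas \ref{preservation} and~\ref{ed}, the group $G$ is extremally disconnected, and its nowhere
dense subsets are countable. It is nondiscrete and satisfies (a) by admissibility.

Suppose that some countable subset of $G$ is somewhere dense. It generates a countable subgroup
with open closure. This subgroup is nondiscrete and extremally disconnected, and its intersections
with the $U_k$ are open subgroups whose common part is $\{\zero\}$. By the theorem of~\cite{Sip},
there is a rapid ultrafilter, a contradiction. This proves (c).

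In particular, $G$ is not separable, so its cardinality and weight are uncountable. Both are at
most $\aleph_1$, because the sets $x+(G\cap K)$, where $x\in G$ and $K\in\F$, form a base. This
proves (b).
\end{proof}

\end{document}
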